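# Exact mobility and low-temperature laws of hypersensitive transport in tilted sharp ratchets with arbitrary stationary noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Overdamped Brownian motion is studied in a weakly tilted symmetric sawtooth potential multiplied by an arbitrary stationary noise. At every temperature $D$, the mobility is shown to be proportional to the temperature derivative of the pressure of an auxiliary confined particle. This identity gives the prefactor of the $D^{-1/2}$ law of hypersensitive transport for generic noise. The supremum of this prefactor at fixed noise amplitude is 6.38 times the trichotomous optimum. A noise flatness above 1 is neither necessary nor sufficient for the effect. The mobility grows as $D^{-1/4}$ for Ornstein–Uhlenbeck noise, as $D^{-1/3}$ for harmonic modulation, and as $\ln(1/D)$ for kangaroo noise with Gaussian levels.

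---

A periodic potential of fluctuating sign can convert a minute static force into a macroscopic current. This hypersensitive transport was first found for smooth potentials, where the force separates the fixed points of the alternating dynamics [1,2]. Mankin, Haljas, Tammelo and Martila [3] showed that it also occurs in a sawtooth, where no such separation takes place. Their trichotomous noise $Z$ is redrawn at rate $\nu$ from the levels $1,0,-1$ with probabilities $q,1-2q,q$. For the symmetric sawtooth they obtained the low-temperature mobility

$$
m\simeq\frac{8(1-2q)}{(\nu+8)^2}\sqrt{\frac{2q\nu}{D}} . \tag{1}
$$

The coefficient of $D^{-1/2}$ is at most $\sqrt2/32\approx0.044$. They attributed the effect to the flatness $\varphi=\langle Z^4\rangle/\langle Z^2\rangle^2$. They also asserted, without derivation, that it occurs whenever $\varphi>1$, in particular for Gaussian noise.

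Later work treated spatially nonhomogeneous three-level noise [4] and the effective diffusion coefficient in switching potentials [5,6]. For noise redrawn at Poisson times, Frydel [6] expressed that coefficient through the system and its force-reversed dual, and related the sawtooth to a particle between reflecting walls. The fluctuation–response inequality [7] bounds the mobility from above in terms of diffusion. To our knowledge, the mobility has not been determined for general noise, and the flatness criterion has not been settled.

The aim of this paper is to derive a formula for the mobility that holds for every stationary noise of finite variance, Markovian or not, at all temperatures. From it we generalize and optimize Eq. (1), disprove the flatness criterion, and find the law of divergence for Gaussian noise. We call the transport hypersensitive if $m\to\infty$ as $D\to0$.

The model is the dimensionless Langevin equation of Ref. [3],

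$$
dX=[Z(t)h(X)+F]\,dt+\sigma\,dW,\qquad \sigma=\sqrt{2D}. \tag{2}
$$

The force $h$ has period 1 and equals $2$ on $(0,a)$ and $-2$ on $(a,1)$, where $a=1/2$. The noise $Z$ is stationary, independent of the Wiener process $W$, and has $\langle Z^2\rangle<\infty$. Periodic modulation with a uniform random phase is included. The current is $J=\lim_{t\to\infty}\langle X_t-X_0\rangle/t$, and the mobility is $m=\lim_{F\to0}J/F$. We write $E$ for the average at a fixed realization of $Z$, and $c,C$ for positive constants that may change from line to line.

Put $u=2Z$ and $Y(t)=\int_0^tu\,ds$, and let $R\in[0,a]$ be the distance from $X$ to the nearest integer. At $F=0$ it moves as a particle in a box:

$$
dR=dS+dL^--dL^+,\qquad S=Y+\sigma B. \tag{3}
$$

Here $B$ is a Wiener process independent of $Z$. The nondecreasing processes $L^-$ and $L^+$ grow only when $R=0$ and $R=a$, respectively. The pressure on the right wall is $\Pi=\lim\langle L_t^+\rangle/t$.

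The pressure has a variational form. Call a finite sequence $s_1<t_1<\dots<s_N<t_N$ a *chain*, and let $K_t$ be the largest value of a chain in $[0,t]$:

$$
K_t[S]=\max_{\text{chains}}\sum_{i=1}^N\,[S(t_i)-S(s_i)-a]. \tag{4}
$$

This is the upward truncated variation, whose connection with reflection is known [8]. By Eq. (3), each term is at most the corresponding increment of $L^+$. Equality holds if $s_i$ is the last visit to $0$ before a crossing of the box and $t_i$ is the last visit to $a$ before the return. Hence $K_t\le L_t^+\le K_t+a$, with $L_t^+=K_t$ if $R_0=0$. Since $K$ is superadditive in the time interval and additive up to an error $a$, the limit $\Pi=\lim\langle K_t\rangle/t\ge\langle K_1\rangle$ exists. Note that $K_t$ is a convex functional of $S$.

Our central result is that $m$ exists for all $D>0$ and

$$
\boxed{\,m=a\,\frac{d\Pi}{dD}\,}. \tag{5}
$$

To prove it, we first show that the limits $t\to\infty$ and $F\to0$ commute, using Girsanov's formula as in proofs of the Einstein relation [9]. Let $X_0$ be uniform over a period, and let $D$ range over a compact subset of $(0,\infty)$. Trajectories can be coupled so that they never cross. At fixed $Z$, the mean displacement therefore varies by at most 1 with the starting point. Thus $d_n=\langle X_n-X_0\rangle$ obeys $|d_{n+n'}-d_n-d_{n'}|\le1$. It follows that $J$ exists and $|d_n/n-J|\le1/n$.

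Let $\psi_k(x)=E_{F=0}[X_n|X_k=x]$. The untilted dynamics is symmetric about every kink, so the mean displacement after hitting a kink vanishes. Hence $\psi_k(x)-x$ is odd, periodic and bounded by $a$. The increments $\Delta_k=\psi_{k+1}(X_{k+1})-\psi_k(X_k)$ satisfy $\sum_{k<n}\langle\Delta_k\rangle=d_n$. At $F=0$ they have zero conditional mean, and their root mean square is at most $CA_k$, where $A_k=1+\int_k^{k+1}|u|\,dt$. Expanding the Girsanov weight over one unit of time gives

$$
E_F[\Delta_k|X_k=x]=Fv_k(x)+O(F^2A_k),\qquad
v_k(x)=\sigma^{-1}E_{0}[\Delta_k(W_{k+1}-W_k)|X_k=x].
$$

The function $v_k$ is even, periodic and bounded by $CA_k$, so it depends only on $R_k$.

The laws of $R_k$ with and without the tilt are close, uniformly in $k$ and $Z$. Removing the tilt during the last $T$ units of time changes the law by at most $|F|\sqrt T/\sigma$ in total variation. During that time, two solutions of Eq. (3) merge once $|S(j+1)-S(j)|>a$. In each unit interval this has probability at least $c=\Pr(\sigma|B_1|>a)$. The distance between the laws is thus at most $|F|\sqrt T/\sigma+(1-c)^T$. Taking $T\approx1/|F|$ gives

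$$
\left|\frac{d_n}{nF}-m_n\right|\le C|F|^{1/2},\qquad m_n\equiv\frac1n\,\partial_Fd_n\big|_{F=0}, \tag{6}
$$

uniformly in $n$. Consequently $m$ exists, and $m_n\to m$ locally uniformly in $D$.

Next we compute $m_n$. At fixed $Z$, the density of $X$ modulo 1 satisfies $\partial_tp=Dp''-[(Zh+F)p]'$. The usual energy estimate requires only local square integrability of $u$. It gives uniqueness of weak solutions and their differentiability in $F$ and $D$. At $F=0$ the density is even, and on $(0,a)$ it equals $\rho/2$, where $\rho$ is the density of $R$. The derivative $p_1=\partial_Fp|_{F=0}$ is odd and periodic, so it vanishes at $0$ and $a$. With $G(x,t)=\int_0^x\rho\,dx'$ we have, on $(0,a)$,

$$
\partial_tp_1=Dp_1''-up_1'-\tfrac12G'',\qquad \partial_tG=DG''-uG'.
$$

Differentiating the second equation in $D$ shows that $\partial_DG$ and $-2p_1$ solve the same equation, with zero initial and boundary values. They are therefore equal. Since $ER=a-\int_0^aG\,dx$, the response of the mean velocity is

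$$
1+2u\int_0^ap_1\,dx=1+u\,\partial_DER .
$$

The bound on $v_k$ allows averaging over $Z$ under the derivative, so

$$
m_n=\partial_D\left[D+\frac1n\int_0^n\langle uR\rangle\,dt\right]. \tag{7}
$$

Itô's formula gives $d(R^2/2)=(uR+D)\,dt+\sigma R\,dB-a\,dL^+$, so the bracket tends to $a\Pi$. Its derivatives converge locally uniformly, and Eq. (5) follows.

As a check, $Z\equiv1$ gives $\Pi=2/(1-e^{-1/D})$ and $m=[2D\sinh(1/2D)]^{-2}$, the known equilibrium mobility. For $Z\equiv0$ we have $\Pi=\sigma^2/2a$ and $m=1$.

By Eq. (4), the thermal excess of pressure $\delta(\sigma)=\Pi(\sigma)-\Pi(0)$ is even and convex. Equation (5) reads $m=a\delta'(\sigma)/\sigma$. Hence, for every noise, $\sqrt D\,m$ is a nonnegative and nondecreasing function of temperature, and

$$
a\,\delta(\sigma)/\sigma^2\le m\le a\,\delta(2\sigma)/\sigma^2 . \tag{8}
$$

We now turn to low temperatures, beginning with the fastest possible growth, $m\propto D^{-1/2}$. Following the notion of $h$-extrema [10], call $e$ an upper turning time if $Y(e)$ is the maximum of $Y$ on an interval around $e$ at both ends of which $Y<Y(e)-a$. Lower turning times are defined with $-Y$. Consecutive turning times of the same kind form a *turning set*. The path $Y$ is constant on each set and changes by more than $a$ between successive sets. Let $r$ be the mean number of sets per unit time and $\tau$ the diameter of a set. An overbar denotes the average per set.

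Call the noise *generic* if, almost surely, no local maximum and local minimum of $Y$ differ in height by exactly $a$. Any noise is generic after multiplication by a constant, apart from countably many constants. Indeed, local extreme values are extrema over rational intervals, and each of their countably many differences has at most countably many atoms. For generic noise,

$$
\lim_{D\to0}\sqrt D\,m=\frac{r\,\overline w}{2\sqrt2},\qquad w(\mathcal E)=E\max_{t\in\mathcal E}B(t), \tag{9}
$$

where $\mathcal E$ runs over the turning sets.

To derive Eq. (9), we must interchange $\sigma\to0$ and $t\to\infty$. The walls can only reduce the gap between two particles. If they start together and are driven by $S$ and $Y$, their positions therefore obey

$$
|R_t[S]-R_t[Y]|\le\sigma\Big(\max_{[0,t]}B-\min_{[0,t]}B\Big). \tag{10}
$$

For $R_0=0$, Eq. (3) gives $R_t=\max_{s\le t}[S(t)-S(s)-K_t+K_s]$. Optimizing over a pair $(s_i,t_i)$ that straddles the time $t$, we find

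$$
K_{[0,2t]}-K_{[0,t]}-K_{[t,2t]}=\max(R_t+\tilde R_t-a,\,0),
$$

where $\tilde R$ starts at $0$ and is driven by $s\mapsto-S(2t-s)$. By Eq. (10), the quantity $k_t=\langle K_t[S]-K_t[Y]\rangle/\sigma$ satisfies $|k_{2t}-2k_t|\le C\sqrt t$. Iteration gives $|k_t/t-\delta(\sigma)/\sigma|\le C/\sqrt t$, uniformly in $\sigma$.

At fixed $t$, the optimal chains for $\sigma\le1$ lie in a compact set, by uniform continuity of the paths. The envelope theorem and monotone convergence then show that, as $\sigma\to0$, $k_t$ tends to the mean maximum of $\sum_i[B(t_i)-B(s_i)]$ over the chains that are optimal for $Y$.

In such a chain, each point is an extremum of $Y$ between its neighbors, and successive heights differ by at least $a$. For generic noise, all points except the first two and last two are therefore turning times. No turning set is skipped, since inserting a pair of points would raise the value. Each point can also be moved freely within its set. Thus every set contributes $w(\mathcal E)$, while the boundedly many points at the ends contribute $O(\sqrt t)$. This gives $\delta'(0^+)=r\overline w$, which is Eq. (9).

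The value of $w$ lies between $\sqrt{\tau/2\pi}$, attained for two points, and $\sqrt{2\tau/\pi}$, attained for an interval. Therefore

$$
\frac{r\,\overline{\sqrt\tau}}{4\sqrt\pi}\le\lim_{D\to0}\sqrt D\,m\le\frac{r\,\overline{\sqrt\tau}}{2\sqrt\pi}. \tag{11}
$$

A generic noise thus gives the $D^{-1/2}$ law if and only if turning sets with more than one point occur at a positive rate.

For trichotomous noise, these sets are sojourns at $Z=0$ between opposite levels. Such sojourns occur at rate $q\nu(1-2q)$, and their durations have mean square root $\sqrt{\pi/8q\nu}$. With all sojourns removed, $Y$ is a telegraph motion of speed 2 and reversal rate $\nu/2$. It travels a distance $a$ before returning with probability $8/(\nu+8)$. This must happen on both sides of the sojourn, and the two sides are independent. Multiplying these factors in the right member of Eq. (11) reproduces Eq. (1) exactly.

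We can now optimize over all generic noises of the same amplitude, $|Z|\le1$. Successive turning sets are at least $1/4$ apart in time, so $r(\overline\tau+1/4)\le1$. Since $\sqrt\tau\le\tau+1/4$,

$$
\lim_{D\to0}\sqrt D\,m\le\frac1{2\sqrt\pi}\approx0.282 . \tag{12}
$$

The constant is sharp. The cycle $1,0,-1,0$ with steps of duration $\theta>1/4$ gives $1/(4\sqrt{\pi\theta})$, which approaches it as $\theta\to1/4$. The gain over the optimum of Eq. (1) is $16/\sqrt{2\pi}\approx6.38$.

Flatness above 1 is not necessary. Let $Z$ alternate between $+1$ and $-1$, with durations that repeat the pattern $3/8,1/8,1/8$. Then $Y$ runs through the heights $0,\frac34,\frac12,\frac34,0,\frac14,0$. The noise is generic, its turning sets are pairs with $\tau=1/4$, and $r=8/5$. Hence $m\simeq1/(5\sqrt{\pi D})$. Although $\varphi=1$, this is more than 2.5 times the best trichotomous value.

Flatness above 1 is not sufficient either. Consider a kangaroo process [11], redrawn at rate $\nu$ from any symmetric distribution of finite, nonzero variance. In this class the criterion is

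$$
m\to\infty\quad\Longleftrightarrow\quad\langle1/|Z|\rangle=\infty . \tag{13}
$$

If the distribution has an atom at zero, Eq. (11) gives $m\propto D^{-1/2}$. If it has none and $\langle1/|Z|\rangle=\infty$, we will show that

$$
m\simeq\frac{\nu P_0^2}{2}\left\langle\frac1{\sqrt{Z^2+\nu D}}\right\rangle, \tag{14}
$$

where $P_0>0$ is the stationary probability of $R=0$ at $D=0$. For levels with a density $P(z)$ that is continuous and positive at zero, this becomes $m\simeq\frac12\nu P_0^2P(0)\ln(1/D)$.

Let $G_u(x)$ be the stationary distribution function of $R$ given the level $u$. Put $\rho_u=G_u'$ and $\mathcal G=\langle G_u\rangle$. The integrated master equation is

$$
DG_u''-uG_u'=\nu(G_u-\mathcal G),\qquad G_u(0)=0,\quad G_u(a)=1, \tag{15}
$$

and $\Pi=D\langle\rho_u(a)\rangle$. The law of $R$ is weakly continuous in $D\ge0$, by Eq. (10) and because a swing of $Y$ larger than $a$ erases the initial condition. For $D>0$, Eq. (15) then shows that $\rho_u$ is continuous in $D$ and bounded by $C(1+|u|)$, locally uniformly in $D$.

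Write Eq. (15) for $(u,D_2)$ and for $(-u,D_1)$. Multiply each equation by the solution of the other, subtract, integrate and average. The switching terms cancel, leaving

$$
\Pi(D_2)-\Pi(D_1)=(D_2-D_1)\Big\langle\int_0^a\rho_u^{(2)}\rho_{-u}^{(1)}\,dx\Big\rangle .
$$

With Eq. (5) and the symmetry $\rho_{-u}(x)=\rho_u(a-x)$, this yields a counterpart for the mobility of the dual representation in Ref. [6]:

$$
m=\langle I(u)\rangle,\qquad I(u)=\int_0^{a/2}\rho_u\rho_{-u}\,dx . \tag{16}
$$

For $u>0$, Eq. (15) implies $D\rho_u'\ge u\rho_u-\nu$. Once $\rho_u$ exceeds $\nu/u$, it increases all the way to the right wall. Normalization thus forces $\rho_u\le\max(4,\nu/u)$ on $[0,a/2]$. Hence $I(u)\le4+\nu/|u|$, and at all temperatures

$$
m\le4+\frac\nu2\langle1/|Z|\rangle . \tag{17}
$$

In particular, four nonzero levels always give a bounded mobility, although their flatness can be arbitrarily large.

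For Eq. (14), let $\mathcal G_0$ denote $\mathcal G$ at $D=0$. Since $u\ne0$ almost surely and the time since the last redraw has a density, $\mathcal G_0$ is continuous on $[0,a)$, with $\mathcal G_0(0)=P_0$. For fixed $u\ne0$, the inequality $|D\rho_u'-u\rho_u|\le\nu$ and normalization give $\rho_u\le C_u(1+D^{-1}e^{-|u|x/D})$ on $[0,a/2]$. It follows that $\mathcal G\to\mathcal G_0$ uniformly on $[x_D,3a/4]$ whenever $x_D/D\to\infty$.

For $u>0$, put $\kappa=\sqrt{u^2+4\nu D}$ and $\lambda_\pm=(\kappa\pm u)/2D$. Equation (15) factorizes as

$$
\rho_{\pm u}=\lambda_\mp(\Psi_\pm-G_{\pm u}),\qquad \Psi_\pm'=\lambda_\pm(\Psi_\pm-\mathcal G).
$$

Let $u$ and $D$ tend to zero in any manner, so that $\lambda_\pm\to\infty$ and $D\lambda_\pm\to0$. Integrate the second equation backward from a point of $[5a/8,3a/4]$ where $\rho_{\pm u}\le8/a$. This gives $\Psi_\pm\to\mathcal G_0$ uniformly on $[0,a/2]$. On that interval the first equation then gives, uniformly,

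$$
G_{\pm u}=\mathcal G_0-P_0e^{-\lambda_\mp x}+o(1),\qquad
\rho_u=\lambda_-\big[P_0e^{-\lambda_-x}+o(1)\big].
$$

Inserting these in $I=\int\rho_u\,dG_{-u}$ and integrating by parts, we obtain

$$
I(u)=\lambda_-\left[\frac{P_0^2\lambda_+}{\lambda_++\lambda_-}+o(1)\right]\simeq\frac{\nu P_0^2}{\kappa}.
$$

Levels bounded away from zero make a bounded contribution to Eq. (16), whereas $\langle1/\kappa\rangle\to\infty$. This proves Eq. (14), and with it Eq. (13).

We next consider Gaussian noise. Let $u$ have zero mean and correlation function $\int f(\omega)e^{i\omega t}d\omega/2\pi$, where

$$
c_1\le f(\omega)(1+|\omega|)^{1+2H}\le c_2,\qquad 0<H<1 .
$$

Then, for all sufficiently small $D$,

$$
c\,D^{-H/(2H+1)}\le m\le C\,D^{-H/(2H+1)} . \tag{18}
$$

Ornstein–Uhlenbeck noise has $H=1/2$, so its exponent is $1/4$ for every variance and correlation time.

Put $\gamma=1+H$. By Eq. (8), it suffices to show that $\delta(\sigma)$ is of order $\sigma^{2\gamma/(2H+1)}$. Write $\Pi\{g\}$ for the pressure of a Gaussian path whose derivative has spectral density $g$, so that $\Pi(\sigma)=\Pi\{f+\sigma^2\}$. By Jensen's inequality $\Pi\{g\}$ increases with $g$, and in particular $\Pi\{g\}\le\sup g/2a$. For a background density $f\le g\le C_0$, put $\Gamma[Q]=\Pi\{g+Q\}-\Pi\{g\}$. We need three estimates, all uniform in $g$.

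(i) If $0\le Q\le Af$ and $0\le\lambda\le1$, then

$$
\Gamma[\lambda Q]\le\tfrac12\big(1+\sqrt{1+A}\,\big)\,\lambda\,\Gamma[Q]. \tag{19}
$$

Indeed, $\Pi\{g-Q/A+x^2Q/A\}$ is convex in the amplitude $x$. Comparing its values at $x=1$, $\sqrt{1+A\lambda}$ and $\sqrt{1+A}$ gives the claim.

(ii) For a bounded spectral density, an optimal chain can be thinned so that its points are more than $2\Lambda$ apart, at a mean cost of at most $C\Lambda^2$ per unit time. To see this, scan from the left and delete each pair of consecutive points that are too close. A deletion costs $|\Delta S|-a\le|\Delta S|^6/a^5$. Each deleted pair lies in a window $[2j\Lambda,2(j+2)\Lambda]$. By Jensen's inequality, the mean supremum of $\sum|\Delta S|^6$ over partitions of a window is at most a constant times its Brownian value. The latter is finite [12] and scales as $\Lambda^3$.

(iii) For $0<\ell\le1$,

$$
\Gamma[Q_\ell]\le C\ell^\gamma,\qquad Q_\ell(\omega)=\ell^{1+2H}\frac{\ell^2\omega^2}{1+\ell^2\omega^2}. \tag{20}
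$$

We prove (iii) by comparing the scale $\ell$ with $\Lambda=b\ell\le1$, where $b$ is a large constant. Adding $Q_\ell$ amounts to adding to the background path $S$ the process

$$
\eta(t)=\ell^{\gamma-1/2}\int_{-\infty}^te^{-(t-s)/\ell}\zeta(s)\,ds,
$$

where $\zeta$ is an independent unit white noise. Let $M(t)=\max_{|s-t|\le\Lambda}|\eta(s)|$. By scaling, $\langle M\rangle=C_b\ell^\gamma$.

A change of $\zeta$ with $L^2$ norm $\varepsilon$ changes $\eta$ by a function $y$ with $\|y\|\le\varepsilon\ell^{\gamma+1/2}$ and $\|y'\|\le\varepsilon\ell^{\gamma-1/2}$. On a window of length $2\Lambda$ we have $\max y^2\le\int(y^2/2\Lambda+2|yy'|)\,dt$. Hence the map $\zeta\mapsto M$ is Lipschitz in $L^2$, with constant $\alpha=\sqrt{5\Lambda}\,\ell^\gamma$.

Fix a smooth, even probability density $\phi$ supported in $[-1,1]$, and put $\phi_\Lambda(t)=\phi(t/\Lambda)/\Lambda$. Then $|\eta|\le\phi_\Lambda*M$. For a chain with points $e$, carrying the signs they have in Eq. (4),

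$$
\sum_e\pm\eta(e)\le2N\langle M\rangle+\sum_e\big[\phi_\Lambda*(M-\langle M\rangle)\big](e). \tag{21}
$$

Apply this to the thinned optimal chain of $S+\eta$. Since $aN\le K_t[2(S+\eta)]$, the first term and the cost of thinning together contribute at most $C_b\ell^\gamma$ per unit time. We bound the remaining value by its supremum over all $2\Lambda$-separated chains and use two comparison theorems. Both are applied at fixed $S$ to finitely many chains and then extended by approximation.

The Maurey–Pisier inequality [13] implies that an $\alpha$-Lipschitz vector function $M$ of a standard Gaussian vector satisfies

$$
\langle\Phi(M-\langle M\rangle)\rangle\le\langle\Phi(\pi\alpha\zeta'/2)\rangle
$$

for every convex $\Phi$, where $\zeta'$ is standard Gaussian. We may therefore replace $M-\langle M\rangle$ in Eq. (21) by the white noise $\pi\alpha\zeta'/2$.

The Sudakov–Fernique inequality [14] states that, of two Gaussian families with equal means, the one with larger mean-square increments has the larger expected supremum. For separated chains, $\sum_e\phi_\Lambda(t-e)=|\sum_e\pm\phi_\Lambda(t-e)|$, and taking absolute values contracts $L^2$ distances. We may therefore restore the signs.

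The result is the value of a chain for the path $S+(\pi\alpha/2)\,\phi_\Lambda*\zeta'$. The added spectral density is at most $Cb^{-2\gamma}\tilde Q_\Lambda$, where

$$
\tilde Q_\Lambda=\frac{Q_\Lambda}{(1+\Lambda^2\omega^2)^2}\le Af
$$

with $A$ independent of $\Lambda\le1$. Equation (19) now gives

$$
\frac{\Gamma[Q_\ell]}{\ell^\gamma}\le C_b+Cb^{-\gamma}\,\frac{\Gamma[Q_{b\ell}]}{(b\ell)^\gamma},
$$

with $C$ independent of $b$. Choose $b$ so that $Cb^{-\gamma}\le1/2$. The left side is bounded for $1/b\le\ell\le1$, so iteration proves Eq. (20).

To combine the estimates, take $\ell=2^{-n}$ and $\beta=\min(2,1+2H)>\gamma$, and set

$$
Q^*=Q_\ell+\sum_{j=0}^{n-1}(2^j\ell)^\beta\,\tilde Q_{2^{-j}}+\ell^\beta f .
$$

Adding these terms to $f$ one at a time and using Eqs. (19) and (20), we get

$$
\Pi\{f+Q^*\}-\Pi\{f\}\le C\ell^\gamma . \tag{22}
$$

Inspection of the ranges $|\omega|\le1$, $2^j\le|\omega|\le2^{j+1}$ and $|\omega|\ge1/\ell$ shows that

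$$
Q^*\ge c\,\ell^{1+2H},\qquad Q^*\ge c\min(1,\ell^2\omega^2)f . \tag{23}
$$

Choose the smallest dyadic $\ell$ with $c\,\ell^{1+2H}\ge\sigma^2$. Equations (22) and (23) then give $\delta(\sigma)\le C\sigma^{2\gamma/(2H+1)}$.

For the lower bound, thin an optimal chain of $Y$ with $\Lambda=\ell$. For small $\ell$, its mean number of points per unit time is bounded below. Indeed, its mean value per unit time is at least $\Pi\{f\}-C\ell^2$, and $\Pi\{f\}\ge\langle K_1[Y]\rangle>0$. Its value is also at most $a'N$ plus the functional (4) with $a$ replaced by $a'$. The rate of that functional is at most $c_2/2a'$, which is small for large $a'$.

Let $\chi(t)=2Y(t)-Y(t+\ell)-Y(t-\ell)$. The path $Y+\varepsilon\chi$ corresponds to the density $f[1+2\varepsilon(1-\cos\ell\omega)]^2$. By Eq. (23), this is at most $f+Q^*$ for a small fixed $\varepsilon$. Using the thinned chain as a trial chain in Eq. (22), we find that the mean of $\sum_e\pm\chi(e)$ is at most $C\ell^\gamma$ per unit time.

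Now move each point to $e+\ell$ or $e-\ell$, whichever $B$ favors. The order of the points is preserved. At fixed $Y$, each move gains $\sigma\sqrt{\ell/\pi}$ from $B$ and loses $\pm\chi(e)/2$ from $Y$, on average. Thus

$$
\delta(\sigma)\ge c\,\sigma\sqrt\ell-C\ell^\gamma .
$$

Taking $\ell^{H+1/2}$ comparable to a small multiple of $\sigma$ gives $\delta(\sigma)\ge c\,\sigma^{2\gamma/(2H+1)}$. This completes the proof of Eq. (18).

For harmonic modulation, $Z=Z_0\sin\Omega t$ with $\Omega<8Z_0$, the prefactor can also be found. The swing of $Y$ is $4Z_0/\Omega>a$. Over three given periods, outside an event of probability $O(e^{-c/D})$, the path $S$ follows every swing by more than $a$ and never retreats by $a$ within it. The gain of $L^+$ in the middle period is then the rise of $S$ from its minimum to its next maximum, less $a$. The exceptional event is negligible, because this gain has a bounded second moment.

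Squeezing $Y$ between parabolas shows that each extremum is enhanced, on average and to leading order, by

$$
E\max_t\,[\sigma B(t)-Z_0\Omega t^2]=\mu\left(\frac{\sigma^4}{2Z_0\Omega}\right)^{1/3}.
$$

Here $\mu=E\max_{t\in\mathbb R}[B(t)-t^2/2]=0.99619\ldots$ is known [15]. Extrema occur at rate $\Omega/\pi$, and convexity permits differentiation of the resulting asymptotic form of $\delta$. Therefore

$$
m\simeq\frac{\mu}{3\pi}\left(\frac{2\Omega^2}{Z_0D}\right)^{1/3}. \tag{24}
$$

These laws have a common qualitative interpretation, which extends the picture given for three levels in Ref. [3]. Near a turning time, the particle sits on a kink that is about to become repelling. The side on which it leaves is decided during the time $t_*$ for which $Y$ stays within a thermal length $\sqrt{Dt_*}$ of its extremum. The tilt biases this choice by about $F\sqrt{t_*/D}$. An extended turning set keeps $t_*$ finite and gives $D^{-1/2}$. An extremum of shape $|t|^{1+H}$ gives $t_*\sim D^{1/(2H+1)}$, in agreement with Eq. (18) and, for $H=1$, with Eq. (24).

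No criterion based on the distribution and the correlation function of the noise can determine the law. Ornstein–Uhlenbeck noise and kangaroo noise with Gaussian levels agree in both, and each has $\varphi=3$. Yet their mobilities grow as $D^{-1/4}$ and $\ln(1/D)$, respectively. Equation (18) does confirm the expectation of Ref. [3] that Gaussian noise induces hypersensitive transport, but with a smaller exponent than in Eq. (1).

In summary, the mobility in a fluctuating symmetric sawtooth is given exactly by Eq. (5) for every stationary noise of finite variance. Its growth at low temperature is governed by the extrema of the integrated noise. Like Eq. (1), these results concern the linear response of the symmetric potential. We have not determined the prefactor in Eq. (18), and the optimum (12) is established only among generic noises.

---

[1] S. L. Ginzburg and M. A. Pustovoit, Phys. Lett. A **291**, 77 (2001); arXiv:cond-mat/0106614.

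[2] I. Bena, C. Van den Broeck, R. Kawai, and K. Lindenberg, Phys. Rev. E **66**, 045603(R) (2002).

[3] R. Mankin, A. Haljas, R. Tammelo, and D. Martila, arXiv:cond-mat/0303511 (2003).

[4] A. Haljas, R. Mankin, A. Sauga, and E. Reiter, Phys. Rev. E **70**, 041107 (2004).

[5] A. A. Dubkov and B. Spagnolo, Phys. Rev. E **72**, 041104 (2005).

[6] D. Frydel, arXiv:2611.13526 (2026).

[7] A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020); arXiv:1804.08250.

[8] R. Ghomrasni and R. Łochowski, arXiv:1311.6405; P. Miłoś, arXiv:1311.2415. For the optimizers of a closely related functional, see A. Dunlap, arXiv:1511.03633.

[9] J. L. Lebowitz and H. Rost, Stochastic Process. Appl. **54**, 183 (1994).

[10] J. Neveu and J. Pitman, in *Séminaire de Probabilités XXIII*, Lecture Notes in Math. **1372** (Springer, 1989), p. 239.

[11] C. R. Doering, W. Horsthemke, and J. Riordan, Phys. Rev. Lett. **72**, 2984 (1994).

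[12] For $p>2$, the $p$-variation of Brownian motion on a bounded interval has finite moments of all orders. See P. K. Friz and N. B. Victoir, *Multidimensional Stochastic Processes as Rough Paths* (Cambridge University Press, 2010).

[13] G. Pisier, in *Probability and Analysis*, Lecture Notes in Math. **1206** (Springer, 1986), p. 167, Theorem 2.2. The bound there is $\langle\Phi(\frac\pi2\nabla M\,\zeta')\rangle$; the form used here follows by Jensen's inequality.

[14] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Theorem 2.2.3.

[15] H. E. Daniels and T. H. R. Skyrme, Adv. Appl. Probab. **17**, 85 (1985); S. Janson, G. Louchard, and A. Martin-Löf, arXiv:1002.0497.
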